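\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HW}{\widetilde{H}^s(W)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of instability for the fractional Calder\'on problem]{A Short Proof of Exponential Instability for the Fractional Calder\'on Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the instability theorems of Baers, Covi and R\"uland for the fractional Calder\'on problem in general geometries. A single argument covers constant and bounded measurable background metrics, and it needs no support or smallness condition on the $L^{\frac{n}{2s}}$ background potential. An energy estimate on one small cube shows that, up to an exponentially small error, the measurements are described by a finite matrix. The Borsuk--Ulam theorem then provides two well separated potentials with the same matrix. Entropy numbers, analytic regularity and eigenvalue asymptotics are not used. For perturbations with $\delta$ derivatives, the argument also improves the logarithmic exponents $\delta(2+\frac1n)$ and $\delta(2+\frac5n)$ to $2\delta$.
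\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article is concerned with the instability of recovering a potential in a fractional Schr\"odinger equation from exterior measurements. We first describe the problem, in the setting of \cite{BCR24}. Throughout, $n\geq2$, $s\in(0,1)$ and all functions are real-valued. The set $\Omega\subset\R^n$ is open, bounded and Lipschitz, $\Omega'\subset\Omega$ is compact with non-empty interior, and $W\subset\Omega_e:=\R^n\setminus\overline\Omega$ is open and non-empty. The background metric $a\in L^\infty(\R^n,\R^{n\times n})$ is symmetric and satisfies $a\geq\lambda I$ for some $\lambda\in(0,1]$. Given $q\in L^{\frac{n}{2s}}(\Omega)$ and $f\in\HW$, we consider
\begin{equation}\label{eq:main}
\begin{cases}
\begin{alignedat}{2}
\big((-\nabla\cdot a\nabla)^s+q\big)u&=0\qquad&&\text{in }\Omega,\\
u&=f\qquad&&\text{in }\Omega_e.
\end{alignedat}
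\end{cases}
\end{equation}
The operator is defined by the Caffarelli--Silvestre extension \cite{CS07,ST10}, see Section \ref{sec:prelim}, and equals $(-\Delta)^s$ if $a=I$. We call $q$ \emph{admissible} if zero is not a Dirichlet eigenvalue of \eqref{eq:main}. The inverse problem is to determine an admissible $q$ from its Dirichlet-to-Neumann map
\[
\Lambda_q:\HW\to H^{-s}(W),\qquad f\mapsto(-\nabla\cdot a\nabla)^su|_W .
\]

\subsection{The main results}

\subsubsection{The fractional Calder\'on problem with a general background metric}

We treat constant and variable coefficients in one statement.

\begin{theorem}\label{thm:main}
Let $\delta,r_0>0$ and $p\geq\frac{n}{2s}$. Let $\bar q\in L^{\frac{n}{2s}}(\Omega)$ be admissible and set
\[
K:=\{\bar q+h:\ h\in W_0^{\delta,p}(\Omega'),\ \|h\|_{W^{\delta,p}(\R^n)}<r_0\}.
\]
There are $c,\eps_0>0$ such that for each $\eps\in(0,\eps_0)$ one can find admissible $q_1,q_2\in K$ with
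\begin{align}
\|\Lambda_{q_1}-\Lambda_{q_2}\|_{\HW\to H^{-s}(W)}&\leq\exp\big(-c\eps^{-\frac{1}{2\delta}}\big),\label{eq:close}\\
\|q_1-q_2\|_{L^{\tilde p}(\Omega)}&\geq\eps\qquad\text{for all }\tilde p\in[1,\infty].\label{eq:far}
\end{align}
Consequently, if a non-decreasing function $\omega$ satisfies
\[
\|q_1-q_2\|_{L^{\frac{n}{2s}}(\Omega)}\leq\omega\big(\|\Lambda_{q_1}-\Lambda_{q_2}\|_{\HW\to H^{-s}(W)}\big)
\]
for all admissible $q_1,q_2\in K$, then $\omega(t)\gtrsim|\log t|^{-2\delta}$ for small $t>0$.
\end{theorem}

This contains both main theorems of \cite{BCR24}. Theorem 1.1 there has $a=I$, $p=\frac{n}{2s}$, $\operatorname{supp}\bar q\subset\Omega'$ and the exponent $\delta(2+\frac1n)$ in place of $2\delta$. Theorem 1.2 there has general $a$, a support, integrability or smallness condition on $\bar q$, and the exponent $\delta(2+\frac5n)$. Both assume a condition (Aq), which includes the admissibility of $\bar q$.

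\begin{remark}[The range of $\eps$]
The theorems in \cite{BCR24} are stated for $\eps\in(0,r_0)$, but they are deduced from \cite[Theorem 5.14]{KRS21}, which concerns small $\eps$, and they have to be read in this way. Indeed, let $\delta<1$ and $d:=\operatorname{diam}\Omega'$. Restricting the Slobodeckij integral to $|x-y|>d$ gives $\|h\|_{L^p}\leq C(n,\delta,p)d^\delta\|h\|_{W^{\delta,p}(\R^n)}$ on $W_0^{\delta,p}(\Omega')$. So for small $d$ no two elements of $K$ are $r_0/2$ apart in $L^p$. On the other hand, if some pair satisfies the two inequalities of \cite{BCR24} for a value $\eps_1\geq\eps_0$, then after decreasing $c$ it does so for all $\eps\in[\eps_0,\eps_1]$. Hence Theorem \ref{thm:main} yields these inequalities on every interval $(0,\eps_1]$ on which they can hold at all.
\end{remark}

Let us explain the two ideas of the proof. First, we perturb $\bar q$ only in a small cube $Q$, near which $\bar q$ automatically has small $L^{\frac{n}{2s}}$ norm. An energy argument shows that, after imposing $N\lesssim k^n$ linear conditions on $f$, the solution for the potential $\bar q$ is of size $e^{-ck}$ in $Q$. Up to an error of this size, the measurements therefore see a perturbation $h$ only through an $N\times N$ matrix. Secondly, we let $h$ be a sum of more than $2N^2$ bumps of height at most of order $\eps$. By the Borsuk--Ulam theorem, the heights can be chosen such that $\bar q+h$ and $\bar q-h$ have exactly the same matrix and half of the bumps have full height. The bumps have width of order $k^{-2}$, so the a priori bound allows $\eps\sim k^{-2\delta}$. This gives \eqref{eq:close}.

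\subsubsection{The fractional conductivity equation}

Let $\gamma$ be a positive function with $\gamma^{1/2}-1\in C_c^\infty(\Omega)$. Let $\Lambda_{\gamma,q}$ be the Dirichlet-to-Neumann map of the fractional conductivity equation with potential $q$, which is recalled in Section \ref{sec:cond}. The next statement contains \cite[Theorem 1.3]{BCR24}.

\begin{corollary}\label{cor:cond}
Theorem \ref{thm:main} holds with $\Lambda_{\gamma,q}$ in place of $\Lambda_q$, where admissibility now refers to the fractional conductivity equation.
\end{corollary}

\subsubsection{Single measurement instability}

For a fixed exterior datum, the matrix can be replaced by a vector. This halves the exponent.

\begin{proposition}\label{prop:single}
In the setting of Theorem \ref{thm:main}, fix $f\in\HW$. There are $c,\eps_0>0$ such that for each $\eps\in(0,\eps_0)$ one can find admissible $q_1,q_2\in K$ which satisfy \eqref{eq:far} and
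\[
\|\Lambda_{q_1}f-\Lambda_{q_2}f\|_{H^{-s}(W)}\leq\exp\big(-c\eps^{-\frac1\delta}\big).
\]
\end{proposition}

\subsection{Relation to the literature}

Uniqueness for the fractional Calder\'on problem goes back to \cite{GSU20}, and to \cite{GLX17} for variable metrics. Logarithmic stability was proved in \cite{RS20}, and exponential instability in a symmetric geometry in \cite{RS18}. The latter follows the counting argument of Mandache \cite{M01}, which was developed further in \cite{DCR03,KRS21}. Our perturbations by disjoint bumps are those of \cite{M01}.

General geometries and rough metrics were first treated by Baers, Covi and R\"uland \cite{BCR24}; see \cite{BR25} for a related source-to-solution problem. The proof in \cite{BCR24} combines an abstract theorem from \cite{KRS21} and entropy bounds for Sobolev embeddings with two different compression estimates for a comparison operator. For $a=I$ it uses Gevrey spaces and analyticity bounds for the heat equation. For general $a$ it uses an iterated Caccioppoli inequality, an expansion in Bessel functions and Weyl asymptotics. We keep from \cite{BCR24} the comparison with the background solution and the use of Caccioppoli's inequality for the extension.

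The method behind our compression estimate, Proposition \ref{prop:compression}, is known for uniformly elliptic equations. Hauck, Ma and Peterseim \cite{HMP26} combine cellwise Poincar\'e inequalities on thin layers with a determinant argument of Li and Wang \cite{LW00} to bound the Kolmogorov widths of spaces of solutions. Section \ref{sec:compression} is their argument, carried out in full for a degenerate weight and a critical boundary potential. It also contains Widman's hole filling \cite{W71}. Earlier layer arguments appear in \cite{BH03} and, for the fractional Laplacian, in \cite{KM19}. In \cite{SJ26} the result of \cite{HMP26} is used to bound the metric entropy of the data in the local Calder\'on problem.

The Borsuk--Ulam theorem is a classical source of lower bounds in approximation theory, see for instance \cite{DHM89}, and Lemma \ref{lem:BU} is a discrete relative of the Hobby--Rice theorem \cite{HR65}. We are not aware of an earlier use of it in place of Mandache's counting argument. Counting has to resolve each of the $N^2$ matrix entries to precision $e^{-k}$, and so it needs about $kN^2$ bumps. Removing this factor $k$ turns $2+\frac1n$ into $2$.

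\subsection{Outline of the article}

Section \ref{sec:prelim} recalls the weak formulation of \eqref{eq:main} and a weighted Poincar\'e inequality. Theorem \ref{thm:main} is proved in Section \ref{sec:instab}. Sections \ref{sec:cond} and \ref{sec:single} deal with the conductivity equation and with a single measurement.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard. We write $A\lesssim B$ if $A\leq CB$. Constants may depend on the data in Theorem \ref{thm:main}, but never on $\eps$, on the integers $j,k,m$ below, or on the functions being estimated.

\subsection{Sobolev spaces}

The space $\HW$ is the closure of $C_c^\infty(W)$ in $H^s(\R^n)$. It is a Hilbert space with dual $H^{-s}(W)$, and we abbreviate its norm by $\|f\|$. The space $W_0^{\delta,p}(\Omega')$ is the closure of $C_c^\infty(\operatorname{int}\Omega')$ in the Sobolev--Slobodeckij space $W^{\delta,p}(\R^n)$.

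On $\R^{n+1}_+$ we use the measure $d\mu:=x_{n+1}^{1-2s}\,dx\,dx_{n+1}$. Let $\cH$ be the completion of $C_c^\infty(\overline{\R^{n+1}_+})$ in the norm $\|\tilde u\|_{\cH}:=\|\nabla\tilde u\|_{L^2(\mu)}$, and write $u:=\tilde u(\cdot,0)$ for the trace. By \cite{CS07}, the trace map $\cH\to\dot H^s(\R^n)$ is bounded and has a bounded linear right inverse. The inequalities of H\"older and Sobolev thus give
\begin{gather}
\|u\|_{L^2(\Omega)}\lesssim\|u\|_{L^{\frac{2n}{n-2s}}(\R^n)}\lesssim\|\tilde u\|_{\cH},\label{eq:trace}\\
\Big|\int_\Omega quv\,dx\Big|\leq C_0\|q\|_{L^{\frac{n}{2s}}(\Omega)}\|\tilde u\|_{\cH}\|\tilde v\|_{\cH},\qquad C_0=C_0(n,s).\label{eq:pot}
\end{gather}
Integration in $x_{n+1}$ shows that $\cH$ embeds into $L^2(R,\mu)$ for bounded $R\subset\R^{n+1}_+$. In particular, multiplication by a Lipschitz function with bounded support preserves $\cH$. We need the following elementary case of the weighted Poincar\'e inequality of \cite{FKS82}.

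\begin{lemma}\label{lem:poincare}
Let $T\subset\R^{n+1}_+$ be an open, axis-parallel cube of side length $\ell$. If $\tilde u\in\cH$ and $\int_T\tilde u\,d\mu=0$, then $\int_T\tilde u^2\,d\mu\leq\ell^2\int_T|\nabla\tilde u|^2\,d\mu$.
\end{lemma}

\begin{proof}
Let $w$ be a monotone probability density on an interval of length $\ell$. For $t<y<t'$ we have $w(t)w(t')\leq w(y)(w(t)+w(t'))$. By Cauchy--Schwarz, the variance of a smooth function $g$ therefore satisfies
\[
\iint_{t<t'}|g(t)-g(t')|^2w(t)w(t')\,dt\,dt'\leq\ell\int|g'|^2w\,dy\iint_{t<t'}(w(t)+w(t'))\,dt\,dt'=\ell^2\int|g'|^2w\,dy .
\]
After normalization, $\mu|_T$ is a product of such measures. The claim follows since the variance for a product measure is at most the sum of the averaged variances in the single variables.
\end{proof}

\subsection{The variable coefficient fractional Laplacian}

Let $\tilde a:=\operatorname{diag}(a,1)$, let $c_s>0$ be the normalizing constant of the extension, and define
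\[
B_q(\tilde u,\tilde v):=c_s\int_{\R^{n+1}_+}\tilde a\nabla\tilde u\cdot\nabla\tilde v\,d\mu+\int_\Omega quv\,dx,\qquad\cH_0:=\{\tilde v\in\cH:\ v=0\text{ in }\Omega_e\}.
\]
A solution of \eqref{eq:main} is the trace of a function $\tilde u\in\cH$ such that $u=f$ in $\Omega_e$ and $B_q(\tilde u,\tilde v)=0$ for all $\tilde v\in\cH_0$. Admissibility means that $f=0$ forces $\tilde u=0$. In this case the solution $\tilde u_f^q$ exists by the next lemma, and the weak form of the Dirichlet-to-Neumann map is
\begin{equation}\label{eq:DN}
\langle\Lambda_qf,g\rangle=B_q(\tilde u_f^q,\tilde v)\qquad\text{for any }\tilde v\in\cH\text{ with }v=g\text{ in }\Omega_e .
\end{equation}

\begin{lemma}\label{lem:forward}
Let $\bar q\in L^{\frac{n}{2s}}(\Omega)$ be admissible. There is $\tau>0$ such that every $q$ with $\|q-\bar q\|_{L^\infty(\Omega)}\leq\tau$ is admissible, \eqref{eq:main} is solvable, and uniformly in $q$
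\begin{equation}\label{eq:apriori}
\|u_f^q\|_{L^2(\Omega)}+\|\tilde u_f^q\|_{\cH}\lesssim\|f\|.
\end{equation}
The maps $\Lambda_q$ are symmetric, and any two such potentials $q,q'$ satisfy
\begin{equation}\label{eq:identity}
\langle(\Lambda_q-\Lambda_{q'})f,g\rangle=\int_\Omega(q-q')\,u_f^q\,u_g^{q'}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cL_q:\cH_0\to\cH_0^*$ be the operator of the form $B_q$. By Lax--Milgram, $\cL_0$ is invertible. The difference $\cL_q-\cL_0$ is compact, by Rellich's theorem if $q$ is bounded, and by \eqref{eq:pot} and density in general. Hence the injective operator $\cL_{\bar q}$ is invertible. For small $\tau$, a Neumann series bounds $\cL_q^{-1}$ uniformly. If $\tilde f$ is an extension of $f$ with $\|\tilde f\|_{\cH}\lesssim\|f\|$, then $\tilde u_f^q=\tilde f-\cL_q^{-1}B_q(\tilde f,\cdot)$ is the solution, and \eqref{eq:apriori} follows.

By \eqref{eq:DN}, we have $\langle\Lambda_qf,g\rangle=B_q(\tilde u_f^q,\tilde u_g^{q'})$ and $\langle\Lambda_{q'}g,f\rangle=B_{q'}(\tilde u_f^q,\tilde u_g^{q'})$. The case $q=q'$ gives the symmetry, and subtraction then gives \eqref{eq:identity}.
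\end{proof}

\section{Instability for the fractional Calder\'on problem}\label{sec:instab}

In this section we prove Theorem \ref{thm:main}. After a translation, $0$ is an interior point of $\Omega'$. We fix a cube $Q:=(-r,r)^n$ so small that
\[
|Q|\leq1,\qquad\overline{2Q}\subset\operatorname{int}\Omega',\qquad C_0\|\bar q\|_{L^{\frac{n}{2s}}(2Q)}\leq\tfrac12c_s\lambda .
\]
This is possible since $|\bar q|^{\frac{n}{2s}}$ is integrable. By \eqref{eq:pot},
\begin{equation}\label{eq:coercive}
B_{\bar q}(\tilde v,\tilde v)\geq\tfrac12c_s\lambda\|\tilde v\|_{\cH}^2\qquad\text{if }\tilde v\in\cH\text{ and }v=0\text{ outside }2Q .
\end{equation}

\subsection{The instability argument}\label{sec:argument}

We use one analytic and one topological ingredient. The first is a compression estimate for the background solutions.

\begin{proposition}\label{prop:compression}
There is $c_1>0$ such that for every integer $k\geq1$ there is a subspace $V_k\subset\HW$ with $\dim V_k\lesssim k^n$ and
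\[
\|u_f^{\bar q}\|_{L^2(Q)}\lesssim e^{-c_1k}\|f\|\qquad\text{for all }f\in V_k^\perp .
\]
\end{proposition}

Its proof is given in Section \ref{sec:compression}. For the second ingredient, recall the Borsuk--Ulam theorem \cite{B33}: a continuous map from a sphere centred at the origin of $\R^{L+1}$ into $\R^L$ takes the same value at some pair of antipodal points.

\begin{lemma}\label{lem:BU}
Let $D>L\geq0$ be integers and let $F:[-1,1]^D\to\R^L$ be continuous. Then there is $z\in[-1,1]^D$ such that $F(z)=F(-z)$ and $|z_\nu|=1$ for at least $D-L$ indices $\nu$.
\end{lemma}

\begin{proof}
Identify $\R^{L+1}$ with the polynomials $P$ in one variable of degree at most $L$. For each set $J\subset\{1,\dots,D\}$ with $L+1$ elements, $\max_{\nu\in J}|P(\nu)|$ is a norm on this space. On a sufficiently large sphere centred at the origin, these finitely many norms all exceed $1$. So every $P$ on this sphere satisfies $|P(\nu)|\leq1$ for at most $L$ indices $\nu\in\{1,\dots,D\}$. The map $P\mapsto z(P)$ given by
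\[
z_\nu(P):=\max\{-1,\min\{1,P(\nu)\}\}
\]
is odd and continuous. Apply the Borsuk--Ulam theorem to $P\mapsto F(z(P))$.
\end{proof}

These two results imply the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\psi\in C_c^\infty(Q)$ with $\|\psi\|_{L^1}=1$, and let $\eps>0$ satisfy $\eps\|\psi\|_{L^\infty}\leq\tau$. Let $k\geq1$ be an integer, to be chosen in Step 4, and let $e_1,\dots,e_N$ be a basis of $V_k$. Since $N\lesssim k^n$, there is an integer $\kappa$, independent of $k$, such that $m:=\kappa k^2$ satisfies $D:=m^n>2N^2$.

\emph{Step 1: The perturbations.}
Divide $Q$ into $D$ congruent cubes with centres $x_1,\dots,x_D$, and set
\[
h_z(x):=\eps\sum_{\nu=1}^Dz_\nu\,\psi(m(x-x_\nu)),\qquad z\in[-1,1]^D .
\]
Then $h_z\in C_c^\infty(Q)$ and $h_{-z}=-h_z$. As the summands have disjoint supports,
\begin{equation}\label{eq:bumps}
\|h_z\|_{L^\infty}\leq\tau,\qquad\|h_z\|_{L^1}=\frac{\eps}{D}\sum_{\nu=1}^D|z_\nu|,\qquad\|h_z\|_{W^{\delta,p}(\R^n)}\leq C_1\eps m^\delta .
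\end{equation}
For the last bound, note that $|\partial^\alpha h_z|\leq C_\alpha\eps m^{|\alpha|}$, which suffices for integer $\delta$. If $\sigma:=\delta-\lfloor\delta\rfloor>0$, then each derivative $v$ of $h_z$ of order $\lfloor\delta\rfloor$ satisfies $\|v(\cdot+y)-v\|_{L^p}\lesssim\eps m^{\lfloor\delta\rfloor}\min\{1,m|y|\}$. Integrating the $p$-th power against $|y|^{-n-\sigma p}\,dy$ (or dividing by $|y|^\sigma$ if $p=\infty$) bounds the seminorm of $v$ by $C\eps m^\delta$.

\emph{Step 2: Choice of the potentials.}
By \eqref{eq:apriori} and \eqref{eq:identity}, the map
\[
F:[-1,1]^D\to\R^{N^2},\qquad F(z):=\big(\langle\Lambda_{\bar q+h_z}e_i,e_j\rangle\big)_{i,j=1}^N,
\]
is continuous. Take $z$ from Lemma \ref{lem:BU} and put
\[
q_1:=\bar q+h_z,\qquad q_2:=\bar q-h_z,\qquad\Gamma:=\Lambda_{q_1}-\Lambda_{q_2}.
\]
Then $\langle\Gamma f,g\rangle=0$ for all $f,g\in V_k$. At least half of the $z_\nu$ equal $\pm1$, so $\|q_1-q_2\|_{L^1(Q)}\geq\eps$ by \eqref{eq:bumps}. Since $|Q|\leq1$, H\"older's inequality gives \eqref{eq:far}.

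\emph{Step 3: Estimate of the measurements.}
Write $\Gamma=(\Lambda_{\bar q}-\Lambda_{q_2})-(\Lambda_{\bar q}-\Lambda_{q_1})$. For $f\in V_k^\perp$ and $g\in\HW$, we obtain from \eqref{eq:identity}, \eqref{eq:apriori} and Proposition \ref{prop:compression} that
\begin{equation}\label{eq:tail}
|\langle\Gamma f,g\rangle|=\Big|\int_Qh_z\,u_f^{\bar q}\,(u_g^{q_1}+u_g^{q_2})\,dx\Big|\lesssim\eps e^{-c_1k}\|f\|\,\|g\| .
\end{equation}
Let $\Pi$ be the orthogonal projection onto $V_k$. For arbitrary $f,g\in\HW$, Step 2 and the symmetry of $\Gamma$ give
\[
\langle\Gamma f,g\rangle=\langle\Gamma(f-\Pi f),g\rangle+\langle\Gamma(g-\Pi g),\Pi f\rangle .
\]
Estimate \eqref{eq:tail} applies to both terms. Hence $\|\Gamma\|_{\HW\to H^{-s}(W)}\leq C_2\eps e^{-c_1k}$.

\emph{Step 4: Conclusion.}
Fix $b>0$ with $C_1(\kappa b^2)^\delta<r_0$ and choose $k:=\lfloor b\eps^{-\frac1{2\delta}}\rfloor$. Then $q_1,q_2\in K$ by \eqref{eq:bumps}. For small $\eps$ we have $k\geq\frac b2\eps^{-\frac1{2\delta}}$ and $C_2\eps\leq1$, so \eqref{eq:close} holds with $c:=c_1b/2$. Finally, for small $t>0$ take $\eps:=(c/|\log t|)^{2\delta}$. The right hand side of \eqref{eq:close} then equals $t$, and \eqref{eq:far} yields $\omega(t)\geq\eps$.
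\end{proof}

\subsection{The compression estimate}\label{sec:compression}

It remains to prove Proposition \ref{prop:compression}. As in \cite{LW00,HMP26}, we compare the determinants of the energy on nested sets.

\begin{proof}[Proof of Proposition \ref{prop:compression}]
Let $\ell:=r/k$. For $j=0,\dots,k$ put $t_j:=r+j\ell$ and define
\[
R_j:=(-t_j,t_j)^n\times(0,t_j),\qquad E_j(f):=\|u_f^{\bar q}\|_{L^2(Q)}^2+\int_{R_j}|\nabla\tilde u_f^{\bar q}|^2\,d\mu .
\]
The $E_j$ are quadratic forms on $\HW$, and by \eqref{eq:apriori}
\begin{equation}\label{eq:monotone}
0\leq E_0(f)\leq E_1(f)\leq\dots\leq E_k(f)\leq C_3\|f\|^2 .
\end{equation}

\emph{Step 1: A gain across one layer.}
Up to a null set, $R_j$ consists of $2^n(k+j)^{n+1}$ cubes of the grid with mesh size $\ell$. For $j<k$, the layer $S_j:=R_{j+1}\setminus R_j$ thus consists of at most $M:=(n+1)(4k)^n$ of them. Let $Z_j$ be the space of all $f\in\HW$ for which $\tilde u_f^{\bar q}$ has $\mu$-mean zero on each cube of $S_j$. Its codimension is at most $M$.

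Let $f\in Z_j$ and $\tilde u:=\tilde u_f^{\bar q}$. The cut-off function $\eta:=\min\{1,\ell^{-1}(t_{j+1}-|(x,x_{n+1})|_\infty)_+\}$ equals $1$ on $R_j$, vanishes in $\R^{n+1}_+\setminus R_{j+1}$, and satisfies $|\nabla\eta|\leq\ell^{-1}$. Since $\eta^2\tilde u\in\cH_0$, the equation gives $B_{\bar q}(\tilde u,\eta^2\tilde u)=0$. Using in turn \eqref{eq:trace}, \eqref{eq:coercive}, the product rule and Lemma \ref{lem:poincare}, we find
\begin{align*}
E_j(f)&\lesssim\|\eta\tilde u\|_{\cH}^2\lesssim B_{\bar q}(\eta\tilde u,\eta\tilde u)=B_{\bar q}(\tilde u,\eta^2\tilde u)+c_s\int_{S_j}\tilde u^2\,\tilde a\nabla\eta\cdot\nabla\eta\,d\mu\\
&\lesssim\ell^{-2}\int_{S_j}\tilde u^2\,d\mu\leq\int_{S_j}|\nabla\tilde u|^2\,d\mu=E_{j+1}(f)-E_j(f).
\end{align*}
Rearranging, we obtain $\theta\in(0,1)$, independent of $j$ and $k$, with
\begin{equation}\label{eq:gain}
E_j(f)\leq\theta E_{j+1}(f)\qquad\text{for all }f\in Z_j .
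\end{equation}

\emph{Step 2: Multiplying the gains.}
Let $\beta:=C_3\theta^{k/2}$. The form $E_0$ is represented by a bounded self-adjoint operator on $\HW$. Let $V_k$ be its spectral subspace for the interval $(\beta,\infty)$. For $f\in V_k^\perp$ we have $\|u_f^{\bar q}\|_{L^2(Q)}^2\leq E_0(f)\leq\beta\|f\|^2$, which is the required bound with $c_1:=\frac14|\log\theta|$. It therefore suffices to show that $\dim V_k<2M$.

Suppose that $V_k$ has a subspace $Y$ of dimension $2M$. By the definition of $V_k$ and \eqref{eq:monotone},
\begin{equation}\label{eq:lower}
E_0(f)>\beta\|f\|^2\geq\theta^{k/2}E_k(f)\qquad\text{for all }f\in Y\setminus\{0\}.
\end{equation}
In particular, all $E_j$ are positive definite on $Y$. Let $d_j$ be the determinant of $E_j|_Y$ in a fixed basis of $Y$. Then $d_j/d_{j+1}$ is the product of the $2M$ eigenvalues of $E_j|_Y$ with respect to the inner product $E_{j+1}|_Y$. These lie in $(0,1]$ by \eqref{eq:monotone}. Since $\dim(Y\cap Z_j)\geq M$, the min-max principle and \eqref{eq:gain} show that at least $M$ of them are at most $\theta$. Hence $d_j\leq\theta^Md_{j+1}$ for all $j<k$, and so $d_0\leq\theta^{Mk}d_k$. But \eqref{eq:lower} gives $d_0>(\theta^{k/2})^{2M}d_k=\theta^{Mk}d_k$, a contradiction.
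\end{proof}

\section{Instability for the fractional conductivity equation}\label{sec:cond}

Put $\rho:=\gamma^{1/2}$, and let $c_{n,s}$ be the constant in the singular integral formula for $(-\Delta)^s$. Solutions of the fractional conductivity equation and the map $\Lambda_{\gamma,q}$ are defined as in Section \ref{sec:prelim}, using the form
\[
B_{\gamma,q}(u,v):=\frac{c_{n,s}}{2}\iint_{\R^{2n}}\rho(x)\rho(y)\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy+\int_\Omega quv\,dx
\]
on $H^s(\R^n)$. As in \cite[Section 5]{BCR24}, we pass to \eqref{eq:main} by the fractional Liouville reduction of \cite{C20}.

\begin{proof}[Proof of Corollary \ref{cor:cond}]
With $[u]:=u(x)-u(y)$, one has $\rho(x)\rho(y)[u][v]=[\rho u][\rho v]-[\rho][\rho uv]$. Thus, for test functions and then by density,
\[
B_{\gamma,q}(u,v)=\langle(-\Delta)^s(\rho u),\rho v\rangle-\int_{\R^n}\varphi\rho uv\,dx+\int_\Omega quv\,dx,\qquad\varphi:=(-\Delta)^s(\rho-1)\in L^\infty(\R^n).
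\]
Recall that $\rho=1$ in $\Omega_e$. So $u$ solves the conductivity equation with datum $f$ if and only if $\rho u$ solves \eqref{eq:main} with $a=I$, the same datum and the potential $q^\sharp:=\gamma^{-1}q-\rho^{-1}\varphi|_\Omega$. Moreover, $\Lambda_{\gamma,q}f=\Lambda_{q^\sharp}f-(\varphi f)|_W$. It follows that
\[
\Lambda_{\gamma,\bar q+\gamma h}-\Lambda_{\gamma,\bar q-\gamma h}=\Lambda_{\bar q^\sharp+h}-\Lambda_{\bar q^\sharp-h}
\]
whenever $\bar q^\sharp\pm h$ are admissible. Let $C_\gamma$ be the norm of multiplication by $\gamma$ on $W^{\delta,p}(\R^n)$. Apply Theorem \ref{thm:main} with $\bar q^\sharp$, $r_0/C_\gamma$ and $\eps/\min\gamma$ in place of $\bar q$, $r_0$ and $\eps$. Its proof gives potentials of the form $\bar q^\sharp\pm h$, and the pair $\bar q\pm\gamma h$ has the required properties.
\end{proof}

\section{Single measurement instability}\label{sec:single}

\begin{proof}[Proof of Proposition \ref{prop:single}]
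We repeat the proof of Theorem \ref{thm:main} with
\[
F(z):=\big(\langle\Lambda_{\bar q+h_z}f,e_j\rangle\big)_{j=1}^N\in\R^N .
\]
Now only $m^n>2N$ is needed, so we may take $m=\kappa k$. Step 2 gives \eqref{eq:far} and $\langle\Gamma f,g\rangle=0$ for all $g\in V_k$. For arbitrary $g\in\HW$, symmetry and \eqref{eq:tail} then yield
\[
|\langle\Gamma f,g\rangle|=|\langle\Gamma(g-\Pi g),f\rangle|\lesssim\eps e^{-c_1k}\|f\|\,\|g\| .
\]
We conclude as in Step 4, with $k:=\lfloor b\eps^{-\frac1\delta}\rfloor$ and $C_1(\kappa b)^\delta<r_0$.
\end{proof}

\end{document}
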